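\documentclass[11pt,reqno]{amsart}

\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}

\newcommand\bR{\mathbb{R}}
\newcommand\bE{\mathbb{E}}
\newcommand\bN{\mathbb{N}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\cA{\mathcal{A}}
\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cL{\mathcal{L}}
\newcommand\cV{\mathcal{V}}
\newcommand\fL{\mathfrak{L}}
\newcommand\ep{\varepsilon}

\begin{document}

\title[Comparison for stochastic time fractional equations]{The comparison principle for stochastic time fractional equations driven by multiplicative space-time white noise: a dichotomy}
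\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the orders $\alpha,\beta$ for which the comparison principle holds for stochastic time fractional Burgers and heat equations
$$
\partial_t^\alpha u=\big(a^{ij}u_{x^j}+B^i(u)\big)_{x^i}+f(u)+\partial_t^\beta\int_0^t\sigma(u)\,dW_s
$$
driven by space-time white noise on $\bR^d$. In the whole solvability range $\alpha\in(0,1)$, $d<4-2(2\beta-1)_+/\alpha$, it holds if and only if $\beta=1$. For $\beta=1$ we prove weak and strong comparison principles with random coefficients. For $\beta\ne1$, nonnegative initial data produce negative values at arbitrarily small times with positive probability, although $\sigma(0)=0$ and the Green function is nonnegative.

For the Anderson model started from $1$ the dichotomy is quantitative:
\begin{align*}
-\log P(u(t,x)<\ep)&\asymp\ep^{-(3/2-1/\alpha)}&&\text{if }\beta=1,\\
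-\log P(u(t,x)<-R)&\asymp(\log R)^{2+2\alpha-2\beta-\alpha d/2}&&\text{if }\beta\ne1.
\end{align*}
Moreover, $\bE|u(t,x)|$ grows exponentially whenever $\beta\neq1$, so the model is fully intermittent exactly when $\beta=1$. This answers two questions of L.~Chen on slow diffusion equations, both in the negative.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the comparison principle for the equation
\begin{equation}\label{main}
\partial_t^\alpha u=\big(a^{ij}u_{x^j}+B^i(u)\big)_{x^i}+f(u)+\partial_t^\beta\int_0^t\sigma(u)\,dW_s;\quad u(0,\cdot)=u_0
\end{equation}
on $(0,\infty)\times\bR^d$, where
\begin{equation}\label{range}
\alpha\in(0,1),\qquad\beta\in\bR,\qquad d<4-\frac{2(2\beta-1)_+}{\alpha}.
\end{equation}
The time derivatives are of Caputo type, $W$ is a cylindrical Wiener process on $L_2(\bR^d)$, and all coefficients may depend on $(\omega,t,x)$. Condition \eqref{range} is what makes solutions function-valued, and it is in force throughout. A quadratic flux $B$ gives the stochastic time fractional Burgers' equation (STFBE). The basic linear example is the Anderson model
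\begin{equation}\label{pam}
\partial_t^\alpha u=\Delta u+\lambda\,\partial_t^\beta\int_0^t u\,dW_s;\quad u(0,\cdot)=1\qquad(\lambda>0).
\end{equation}

For $\alpha=\beta=1$, ordered initial data give ordered solutions, and Mueller \cite{Mu} and Shiga \cite{Sh} showed that the order becomes strict at once. Extensions can be found in \cite{CH,CK,FSY,Kr}. Much of the theory rests on this fact. It makes the Hopf--Cole solution $\log u$ of the KPZ equation well defined, and it gives the identity $\bE|u|=1$ needed for full intermittency.

For $\alpha<1$, existence, regularity, and moments of order at least two have been studied extensively \cite{C,CGS,CHN,CKK,KKL,MN}. Han \cite{Han} constructed global solutions of the STFBE in the range \eqref{range}. He arranged the proof so as to avoid the maximum principle, whose validity was unknown. The question goes back to L.~Chen \cite[end of Section 1]{C}, who considered $d=1$ and $\beta=\alpha$, asked whether the sample-path comparison principle holds, and listed full intermittency as a further problem. We know of no answer to either question for any triple in \eqref{range}.

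The closest results concern equations without noise \cite{LY} or without a space variable. Alfonsi \cite{Al} and Ca\~nadas and Friesen \cite{CF} proved comparison for stochastic Volterra equations with completely monotone kernels. If the space variable and the drift are removed from \eqref{main}, the kernel is a multiple of $t^{\alpha-\beta}$, and their results cover the entire interval $\alpha\le\beta<\alpha+1/2$. The Green function of \eqref{pam} is also nonnegative throughout \eqref{range}. Both facts suggest comparison for a wide range of $\beta$.

We prove that it holds for the single value $\beta=1$. In that case \eqref{main} satisfies the weak and the strong comparison principle (Theorem \ref{thm:comparison}). For every other $\beta$, nonnegativity is lost at arbitrarily small times under a mild nondegeneracy condition (Theorem \ref{thm:negative}). For the Anderson model we obtain the following (Theorems \ref{thm:tails} and \ref{thm:moment}), where $\theta=\alpha-\beta+\frac12-\frac{\alpha d}4>0$.
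\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|c}
$\beta=1$&$\beta\ne1$\\ \hline
$u>0$ everywhere&$u(t,x)$ is unbounded below\\
$-\log P(u<\ep)\asymp\ep^{-2\theta/\alpha}$&$-\log P(\pm u>R)\asymp(\log R)^{1+2\theta}$\\
$\bE|u(t,x)|=1$&$\log\bE|u(t,x)|\asymp\lambda^{1/\theta}t$ as $t\to\infty$
\end{tabular}
\end{center}
Neither column resembles the stochastic heat equation. For $\beta=1$ the memory keeps the solution much farther from zero: when $\alpha=1$, the lower tail is governed by a power of $\log(1/\ep)$ (see \cite{CG,MuN}). For $\beta\ne1$, which includes the models of \cite{C,MN} with the Laplacian, the negative tail has the same logarithmic order as the positive one.

We comment on the proofs. For $\beta=1$ we approximate $\partial_t^\alpha$ by a first order derivative plus a delay term of favorable sign. This plays the role of the kernel regularization in \cite{Al,CF}. We then spread positivity across small boxes, following Mueller's idea \cite{Mu}. There is no Markov property to restart the equation, but the past of the solution acts as a nonnegative source, and this serves the same purpose.

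For $\beta\ne1$ we show that the Green function violates the domination principle of potential theory (Lemma \ref{lem:overshoot}), and we use Girsanov's theorem on a small scale. Testing comparison by deterministic controls also appears in \cite{CF}. Negative solutions of a deterministic equation corresponding to $\beta=\alpha$ were observed in \cite{HLW}. The growth of $\bE|u|$ needs a further idea, because $u$ may now be tested only against bounded random variables. Trigonometric functions of the noise act on the mean of $u$ like imaginary potentials. Schoenberg's theorem yields a combination of them that acts, on average, like a real positive potential.

The article is arranged as follows. Section \ref{sec:prelim} fixes the meaning of the equation and states a maximal estimate. Section \ref{sec:main} contains the main results. They are proved in Section \ref{sec:one} for $\beta=1$ and in Section \ref{sec:notone} for $\beta\ne1$. Section \ref{sec:max} proves the maximal estimate.

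We close with notation. Repeated coordinate indices are summed. The letter $N$ stands for a positive constant that may change between occurrences, and $A\asymp B$ means $A/N\le B\le NA$. The norm of $L_q(\bR^d)$ is $\|\cdot\|_q$, and $H_q^\gamma$ is the Bessel potential space. The space $E_q:=L_q\cap C_0(\bR^d)$ has the norm $\|\cdot\|_q+\|\cdot\|_\infty$. Space-time convolution is denoted by $\star$, and an average by $\fint$. Functions of $t\geq0$ are extended by zero to $t<0$. Whenever a time scale $\delta$ is given, $\ell:=\delta^{\alpha/2}$.

\section{Preliminaries}\label{sec:prelim}

We work on a probability space $(\Omega,\cF,P)$ with a filtration $\{\cF_t\}$ that satisfies the usual conditions. We write $W_t=\sum_k\eta^kw_t^k$, where $\eta^k$ are the Hermite functions and $w^k$ are independent $\{\cF_t\}$-Wiener processes. The associated white noise is $\dot W$, and $W(h):=\iint h\,dW$. Set
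$$
\kappa:=\alpha+1-\beta,\qquad\theta:=\kappa-\frac12-\frac{\alpha d}4 .
$$
Condition \eqref{range} says exactly that $d\le3$ and $\theta>0$. If $\beta\ge1$, it forces $d=1$, $\alpha>2/3$, and $\beta<1+\alpha/2$.

For $r\in\bR$, let $D^r$ be convolution in time with the distribution $t_+^{-r-1}/\Gamma(-r)$, whose Laplace transform is $z^r$. These operators form a group on distributions supported in $[0,\infty)$, and $I^r:=D^{-r}$. The restriction of $D^ry$ to $(-\infty,\tau)$ depends only on that of $y$. We have
\begin{equation}\label{caputo}
\partial_t^\alpha u=D^\alpha(u-u_0)=D^\alpha u-\frac{t^{-\alpha}}{\Gamma(1-\alpha)}u_0,
\end{equation}
and, for smooth $y$ vanishing on $(-\infty,0]$,
\begin{equation}\label{marchaud}
D^\alpha y(t)=\int_0^\infty\big(y(t)-y(t-r)\big)\mu(r)\,dr,\qquad\mu(r):=\frac{\alpha\, r^{-1-\alpha}}{\Gamma(1-\alpha)}.
\end{equation}

\begin{definition}\label{def:weak}
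Let $\tau$ be a stopping time. The equation
\begin{equation}\label{weak}
D^\alpha(u-u_0)=F+D^{\beta-1}(g\dot W)
\end{equation}
holds on $(0,\tau)$ if for each $\varphi\in C_c^\infty(\bR^d)$, almost surely,
$$
D^\alpha(u-u_0,\varphi)=(F,\varphi)+D^\beta\int_0^\cdot\!\!\int_{\bR^d}g\varphi\,dW
$$
as distributions on $(-\infty,\tau)$.
\end{definition}

Applying $I^\alpha$ gives the formulation of \cite{Han,KKL}. The substitution $(t,x)\mapsto(\delta t,\ell x)$ preserves the form of \eqref{weak}, with a new white noise. It multiplies $F$ by $\ell^2$ and $g$ by $\delta^\theta$.

The Green function $G$ is determined by
\begin{equation}\label{green}
\int_0^\infty\!\!\int_{\bR^d}e^{-zt-i\xi\cdot x}G(t,x)\,dxdt=\frac{z^{\beta-1}}{z^\alpha+|\xi|^2},\qquad\operatorname{Re}z>0.
\end{equation}
Thus $G\star\cA\varphi=\varphi$ for $\varphi\in C_c^\infty((0,\infty)\times\bR^d)$, where
$$
\cA:=D^\kappa-D^{1-\beta}\Delta .
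$$
By the stochastic Fubini theorem, the Walsh integral $v=G\star(g\dot W)$ solves $D^\alpha v=\Delta v+D^{\beta-1}(g\dot W)$ (see \cite{CKK,KKL}).

\begin{lemma}\label{lem:kernel}
\begin{enumerate}[(i)]
\item The function $G$ is nonnegative and radial in $x$, and
$$
\int_{\bR^d}G(t,x)\,dx=\frac{t^{\kappa-1}}{\Gamma(\kappa)},\qquad G(\delta t,\ell x)=\delta^{\kappa-1}\ell^{-d}G(t,x).
$$
\item For $\Lambda>0$ we have $\|e^{-\Lambda t}G\|_{L_2(\bR^{1+d})}=N\Lambda^{-\theta}$. If $\gamma\in[0,1/2)$, $\gamma'\in(0,1)$, and $\alpha\gamma+2\gamma'<2\theta$, then $k:=(1-\Delta)^{\gamma/2}(e^{-t}G)$ lies in $L_2(\bR^{1+d})$ and $\|k(\cdot+r,\cdot)-k\|_{L_2}\le N|r|^{\gamma'}$.
\item If $|g|\le e^t1_{t>0}$, then $e^{-t}G\star g$ is bounded by $1$ and has a modulus of continuity independent of $g$.
\item Let $Q:=[0,1)^d$ and $g^0:=e^t1_{t>0}1_Q(x)$. There is $c_0\in(0,1/4]$ such that $1+G\star g^0\ge4c_0e^t$ on $[0,\infty)\times\bar Q$.
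\end{enumerate}
\end{lemma}

\begin{proof}
Let $p_r$ be the heat kernel and $\pi_r$ the stable density with Laplace transform $e^{-rz^\alpha}$. The nonnegative function $G_1(t,x):=\int_0^\infty p_r(x)\pi_r(t)\,dr$ has transform $(z^\alpha+|\xi|^2)^{-1}$, and $G=I^{1-\beta}G_1$ if $\beta\le1$. If $\beta>1$, then $d=1$ and $G(\cdot,x)$ has Laplace transform $\frac12z^{\beta-1-\alpha/2}\exp(-|x|z^{\alpha/2})$. Since $\beta<1+\alpha/2$, it is a fractional integral of a stable density. The rest of (i) is read off from \eqref{green}.

For $\operatorname{Re}z=1$ we have $|z^\alpha+|\xi|^2|^2\ge|z|^{2\alpha}+|\xi|^4$. As $2\gamma+d<4$,
$$
\int_{\bR^d}(1+|\xi|^2)^\gamma\Big|\frac{z^{\beta-1}}{z^\alpha+|\xi|^2}\Big|^2d\xi\le N|z|^{-1-2\theta+\alpha\gamma}.
$$
Plancherel's theorem and scaling give (ii). Assertion (iii) holds because $\|e^{-t}G\|_{L_1}=1$. Finally, for $t\ge1$ and $x\in\bar Q$,
$$
e^{-t}G\star g^0(t,x)\ge2^{-d}\int_0^1\!\!\int_{|y|\le1/2}e^{-s}G(s,y)\,dyds>0,
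$$
which gives (iv).
\end{proof}

Let $h$ be a bounded complex function on $(0,\infty)\times\bR^d$, and let $U$ be bounded on each strip $(0,T)\times\bR^d$. The equation $Y=U+G\star(hY)$ has a unique solution that is bounded on each strip. It is given by the Neumann series, whose $n$th term is at most $(\sup|h|\,T^\kappa)^n\sup|U|/\Gamma(n\kappa+1)$. We define
$$
V_hU:=hY,\qquad u^h:=Y\ \text{ in the case }U=1 .
$$
The function $V_hU$ depends only on the values of $U$ on $\{h\ne0\}$, and $V_{zh}U$ is entire in $z$. If $\psi=1+G\star g$ and $h:=g/\psi$ is bounded (with $h=0$ where $g=0$), then $u^h=\psi$. With $g^{[\delta]}(t,x):=\delta^{-\kappa}g(t/\delta,x/\ell)$, Lemma \ref{lem:kernel} (i) gives
\begin{equation}\label{scaling}
G\star g^{[\delta]}(\delta t,\ell x)=G\star g(t,x).
\end{equation}

\begin{lemma}\label{lem:pam}
The equation $u=1+\lambda G\star(u\dot W)$ has a unique predictable solution whose second moments are bounded on each strip. It has a continuous version, solves \eqref{pam}, and has the following properties.
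\begin{enumerate}[(i)]
\item $\|u(t,x)\|_{L_p(\Omega)}\le2\exp\big(N(\lambda^2p)^{1/(2\theta)}t\big)$ for $p\ge2$.
\item The law of $u(t,x)$ depends only on $\lambda t^\theta$.
\item Let $\cE(h):=\exp(W(h)-\frac12\iint h^2)$. If $h$ is complex and bounded, with bounded support, then $\bE[u(t,x)\cE(h/\lambda)]=u^h(t,x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
These facts are standard (compare \cite{CGS,CHN}). In the norm $\sup_{t,x}e^{-\Lambda t}\|u(t,x)\|_{L_p(\Omega)}$, the map $u\mapsto\lambda G\star(u\dot W)$ has norm at most $N\lambda\sqrt p\,\Lambda^{-\theta}$, by the Burkholder--Davis--Gundy inequality and Lemma \ref{lem:kernel} (ii). This gives existence, uniqueness, and (i). Continuity follows from the same lemma and Kolmogorov's criterion. Scaling and translation invariance give (ii). Finally, $\cE_t:=\cE(1_{(0,t]}h/\lambda)$ satisfies $\cE_t=1+\lambda^{-1}\int_0^t\!\int\cE_sh\,dW$. By It\^o's isometry, $Y(t,x):=\bE[u(t,x)\cE_t]$ solves $Y=1+G\star(hY)$, which is (iii).
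\end{proof}

For $K\ge1$, let $\fL(K,M)$ be the class of operators
$$
\cL u=(a^{ij}u_{x^j}+b^iu)_{x^i}+cu
$$
with predictable coefficients such that $a$ is symmetric, has eigenvalues in $[K^{-1},K]$, is Lipschitz in $x$, and $|a_x|+|b|+|c|\le M$. For locally integrable $u$, the distribution $\cL u$ is defined by moving all derivatives to the test function.

The next theorem is proved in Section \ref{sec:max}. We will need the explicit factor $\sqrt p$.

\begin{theorem}\label{thm:max}
Let $q$ be an even integer with $q>2d$ and $q>\alpha d/(2\theta)$. There are positive $\ep_0,p_0,N$, depending only on $\alpha,\beta,d,q,K$, with the following property. Let $\cL\in\fL(K,\ep_0)$ and $p\ge p_0$. Let $R^0,\dots,R^d,g$ be predictable, and suppose that
$$
\varrho:=\sup_{\omega,\,t\le3}\sum_{i=0}^d\|R^i(t)\|_q<\infty,\qquad[g]_p:=\sup_{t\le3}\|g(t)\|_{L_p(\Omega;L_q)}<\infty .
$$
Then the equation
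$$
D^\alpha w=\cL w+R^0+R^i_{x^i}+D^{\beta-1}(g\dot W)
$$
has an adapted solution on $(0,3)$ with $w(0)=0$ and
$$
\|w\|_{L_p(\Omega;C([0,3];E_q))}\le N\big(\varrho+\sqrt p\,[g]_p\big).
$$
Any solution on $(0,\tau)$, $\tau\le3$, with paths in $L_\infty(0,\tau;L_q)$ coincides with $w$ there.
\end{theorem}

\section{Main Results}\label{sec:main}

We first state the conditions on the coefficients of \eqref{main}. No regularity in time is required.

\begin{assumption}\label{ass:main}
\begin{enumerate}[(i)]
\item The operator $(a^{ij}u_{x^j})_{x^i}$ belongs to $\fL(K,K)$.
\item The functions $B^i,f,\sigma$ of $(\omega,t,x,u)$ are predictable. For each $m$, they are Lipschitz in $u\in[-m,m]$ uniformly in $(\omega,t,x)$.
\item At $u=0$, the functions $B^i$ and $f$ are bounded, and $\sigma$ is almost surely locally square integrable on $[0,\infty)\times\bR^d$.
\end{enumerate}
\end{assumption}

\begin{definition}\label{def:sol}
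A solution of \eqref{main} consists of a stopping time $\zeta\in(0,\infty]$ and an adapted process $u$ with paths in $C([0,\zeta);E_q)$ for some $q\in[2,\infty)$, such that \eqref{main} holds on $(0,\zeta)$ and $\limsup_{t\uparrow\zeta}\|u(t)\|_\infty=\infty$ on $\{\zeta<\infty\}$.
\end{definition}

\begin{remark}
The exponent $q$ can always be increased. The STFBE of \cite{Han} has drift $a^{ij}u_{x^ix^j}+b^iu_{x^i}+cu+\bar b^iuu_{x^i}$, with coefficients bounded in $C^2$ and $\bar b^i$ independent of $x^i$. It is the special case
$$
B^i=(b^i-a^{ij}_{x^j})u+\tfrac12\bar b^iu^2,\qquad f=(c-b^i_{x^i}+a^{ij}_{x^ix^j})u .
$$
The solutions constructed there satisfy Definition \ref{def:sol} with $\zeta=\infty$.
\end{remark}

\begin{theorem}\label{thm:comparison}
Let $\beta=1$. For $k=1,2$, let $(u^k,\zeta^k)$ solve \eqref{main} with coefficients $(a,B,f^k,\sigma)$ satisfying Assumption \ref{ass:main}. Suppose that $f^1\le f^2$ and $u_0^1\le u_0^2$, and put $\zeta:=\zeta^1\wedge\zeta^2$. Then, almost surely,
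$$
u^1(t,x)\le u^2(t,x)\quad\text{for all }t\in[0,\zeta)\text{ and all }x .
$$
Almost surely on the event $\{u_0^1\not\equiv u_0^2\}$, the inequality is strict for all $t\in(0,\zeta)$ and all $x$.
\end{theorem}

The opposite result needs some nondegeneracy, since additive noise cancels from the difference of two solutions.

\begin{assumption}\label{ass:neg}
The functions $B^i,f,\sigma$ vanish at $u=0$. There are $x_0\in\bR^d$, $r_0>0$, a nonrandom matrix $\bar a$, and a continuous function $\sigma_0:(0,r_0)\to(0,\infty)$ such that
\begin{enumerate}[(i)]
\item $a(\omega,t,x)\to\bar a$ uniformly in $\omega$ as $(t,x)\to(0,x_0)$;
\item $|\sigma(\omega,t,x,r)|\ge\sigma_0(r)$ for all $\omega$, all $r\in(0,r_0)$, and all $(t,x)$ in a fixed neighborhood of $(0,x_0)$.
\end{enumerate}
\end{assumption}

\begin{theorem}\label{thm:negative}
Let $\beta\ne1$, and let Assumptions \ref{ass:main} and \ref{ass:neg} hold. Let $u_0\ge0$ be nonrandom, with $u_0\in W_q^1\cap W^1_\infty$ for some $q<\infty$ and $0<u_0(x_0)<r_0$. Then every solution of \eqref{main} satisfies
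$$
P\big(\zeta>t,\ u(t,x_0)<0\big)>0\quad\text{for all sufficiently small }t>0 .
$$
\end{theorem}

\begin{remark}
Under Assumption \ref{ass:neg} the function $0$ is a solution, so comparison fails. This happens however weak the noise is and however fast $\sigma$ vanishes at zero. We do not decide whether comparison can hold for $\beta\ne1$ and some particular nonconstant $\sigma$ without zeros.
\end{remark}

The remaining results concern the solution $u$ of \eqref{pam} given by Lemma \ref{lem:pam}.

\begin{theorem}\label{thm:tails}
Fix $t>0$ and $x\in\bR^d$. There is $N=N(\alpha,\beta,d,\lambda t^\theta)$ for which the following hold.
\begin{enumerate}[(i)]
\item If $\beta=1$, then almost surely $u>0$ everywhere, and for small $\ep>0$,
$$
\exp\big(-N\ep^{-(3/2-1/\alpha)}\big)\le P\big(u(t,x)<\ep\big)\le\exp\big(-N^{-1}\ep^{-(3/2-1/\alpha)}\big).
$$
\item If $\beta\ne1$, then for both signs and large $R$,
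$$
\exp\big(-N(\log R)^{1+2\theta}\big)\le P\big(\pm u(t,x)>R\big)\le\exp\big(-N^{-1}(\log R)^{1+2\theta}\big).
$$
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:moment}
If $\beta\ne1$, there is $N=N(\alpha,\beta,d)$ such that for all $\lambda,t>0$ and all $x$,
$$
N^{-1}\exp\big(N^{-1}\lambda^{1/\theta}t\big)\le\bE|u(t,x)|\le2\exp\big(N\lambda^{1/\theta}t\big).
$$
\end{theorem}

As in \cite{C,CHN}, call $u$ \emph{fully intermittent} if $t^{-1}\log\bE|u(t,x)|\to0$ and $\liminf t^{-1}\log\bE|u(t,x)|^2>0$ as $t\to\infty$.

\begin{corollary}
The following are equivalent: $\beta=1$; the solution of \eqref{pam} is nonnegative; the solution of \eqref{pam} is fully intermittent.
\end{corollary}

\begin{proof}
It\^o's isometry gives $\bE u^2=1+N\lambda^2I^{2\theta}\bE u^2$. Hence $\bE u^2$ is a Mittag-Leffler function of exponential growth (see \cite{CGS}). Since $\bE u=1$, the claim follows from Theorems \ref{thm:tails} and \ref{thm:moment}.
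\end{proof}

\section{Proof of Theorems \ref{thm:comparison} and \ref{thm:tails} (i)}\label{sec:one}

In this section $\beta=1$, so $d=1$ and $2\theta=3\alpha/2-1>0$. Fix $\cL\in\fL(K,K)$, a predictable $\nu$ with $|\nu|\le K$, and a stopping time $\tau\le T$. We study the linear equation
\begin{equation}\label{linear}
D^\alpha u=\cL u+F+\nu u\dot W,
\end{equation}
with $u$ and $F$ predictable. By \eqref{caputo}, initial data can be included in $F$.

For $n\in\bN$, set $W^n:=\sum_{k\le n}\eta^kw^k$ and
$$
D_ny(t):=n^{\alpha-1}y'(t)+\int_{1/n}^\infty\big(y(t)-y(t-r)\big)\mu(r)\,dr .
$$
Also set $W^\infty:=W$ and $D_\infty:=D^\alpha$. The first lemma is uniform in $n$.

\begin{lemma}\label{lem:L2}
Let $n\in\bN\cup\{\infty\}$. If $\bE\int_0^\tau\|u\|_2^2\,dt<\infty$ and $D_nu=\cL u+F+\nu u\dot W^n$ on $(0,\tau)$, then
$$
\bE\int_0^\tau\|u\|_2^2\,dt\le N(\alpha,K,T)\,\bE\Big(\int_0^\tau\|F\|_2\,dt\Big)^2 .
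$$
\end{lemma}

\begin{proof}
The Laplace symbol of $D_n$ is $\phi_n(z)=n^\alpha\phi_1(z/n)$ for finite $n$, and $\phi_\infty(z)=z^\alpha$. On $\{\operatorname{Re}z\ge0\}\setminus\{0\}$, the function $\phi_1$ is continuous and has positive real part. It equals $z^\alpha+O(|z|)$ near $0$ and $z+O(1)$ near infinity. Hence, uniformly in $n$,
\begin{equation}\label{symbol}
|\phi_n(z)+\xi^2|^2\ge N^{-1}|z|^{2\alpha}+\xi^4,\qquad\operatorname{Re}z>0 .
\end{equation}

For $\Lambda\ge1$, write $|y|_\Lambda^2:=\int_0^\tau e^{-2\Lambda t}\|y\|_2^2\,dt$. Let $G^n$ be the kernel with transform $(\phi_n(z)+\xi^2)^{-1}$, and put
$$
v:=G^n\star\big(1_{t\le\tau}F+1_{t\le\tau}\nu u\dot W^n\big).
$$
By \eqref{symbol}, $\|e^{-\Lambda t}G^n\|_{L_2}^2\le N\int_\bR|\Lambda+is|^{-3\alpha/2}ds=N\Lambda^{-2\theta}$. Also, $\sup_\xi|\phi_n(z)+\xi^2|^{-2}\le N|z|^{-2\alpha}$ is integrable on the line $\operatorname{Re}z=\Lambda$. We apply Plancherel's theorem to the first part of $v$, and It\^o's isometry and Bessel's inequality to the second. This gives
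\begin{equation}\label{vbound}
\bE|v|_\Lambda^2\le N\bE\Big(\int_0^\tau\|F\|_2\,dt\Big)^2+N\Lambda^{-2\theta}\,\bE|u|_\Lambda^2 .
\end{equation}

For almost every $\omega$, the difference $w:=u-v$ satisfies $D_nw=\cL w+(\cL-\partial_x^2)v$ in $L_2(0,\tau;H_2^{-2})$. Let $J:=(1-\partial_x^2)^{-1}$ and $y:=(w,Jw)=\|w\|_{H_2^{-1}}^2$. We claim that
\begin{equation}\label{accretive}
2\int_0^\tau e^{-2\Lambda t}(D_nw,Jw)\,dt\ge\phi_n(2\Lambda)\int_0^\tau e^{-2\Lambda t}y\,dt .
\end{equation}
Suppose first that $w$ is smooth in $t$ and vanishes for $t\le0$. Convexity gives $2(D_nw,Jw)\ge D_ny$. Then \eqref{accretive} follows from
$$
\int_0^\tau e^{-2\Lambda t}y'\,dt\ge2\Lambda\int_0^\tau e^{-2\Lambda t}y\,dt,\quad
\int_0^\tau e^{-2\Lambda t}y(t-r)\,dt\le e^{-2\Lambda r}\int_0^\tau e^{-2\Lambda t}y\,dt .
$$
The general case follows by convolving $w$ in time with mollifiers supported in $(0,\infty)$, which commute with $D_n$.

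Since $(Jw)_{xx}=Jw-w$, we have
$$
(\cL w,Jw)=-(aw,w)+\big(w,(a+c)Jw+(a_x-b)(Jw)_x\big).
$$
Therefore $(D_nw,Jw)\le-\frac1{2K}\|w\|_2^2+Ny+N\|v\|_2^2$. For large $\Lambda$, \eqref{accretive} and \eqref{symbol} now give $|w|_\Lambda\le N|v|_\Lambda$. Thus $|u|_\Lambda\le N|v|_\Lambda$ with $N$ independent of $\Lambda$ and $n$. We insert this in \eqref{vbound} and take $\Lambda$ large.
\end{proof}

From now on we assume
\begin{equation}\label{class}
\bE\int_0^\tau\|u/\cosh x\|_2^2\,dt+\bE\Big(\int_0^\tau\|F/\cosh x\|_2\,dt\Big)^2<\infty .
\end{equation}

\begin{lemma}\label{lem:weak}
If \eqref{linear} holds on $(0,\tau)$ with \eqref{class} and $F\ge0$, then $u\ge0$ almost everywhere on $(0,\tau)\times\bR$, almost surely.
\end{lemma}

\begin{proof}
The function $u/\cosh x$ solves an equation of the same form, with the same $a$ and $\nu$ and with new bounded $b$ and $c$. So we may drop the weight in \eqref{class}. Set $F=0$ after $\tau$ and $F_n:=F\wedge n\,1_{|x|\le n}$.

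The equation $D_nu_n=\cL u_n+F_n+\nu u_n\dot W^n$ reads $u_n(0)=0$ and
$$
n^{\alpha-1}du_n=\Big[(\cL-\mu_n)u_n+F_n+\int_{1/n}^\infty u_n(t-r)\mu(r)\,dr\Big]dt+\sum_{k\le n}\nu\eta^ku_n\,dw_t^k,
$$
where $\mu_n:=\int_{1/n}^\infty\mu\,dr$. On each interval $[j/n,(j+1)/n]$, the delay term is known from the earlier intervals. What remains is a linear parabolic SPDE in divergence form with bounded coefficients. Such an equation has a unique $L_2$-solution, which is nonnegative if the initial data and the forcing are nonnegative (see \cite{Kr}). By induction on $j$, the solution $u_n$ exists and is nonnegative on $[0,T]$.

By Lemma \ref{lem:L2}, a subsequence of $u_n$ converges weakly in $L_2(\Omega\times(0,T)\times\bR)$ to a predictable $\tilde u\ge0$. Test the equation against $\chi(t)\varphi(x)$ with $\chi\in C_c^\infty(-\infty,T)$. The adjoint $D_n^*\chi$ converges uniformly to $D_\infty^*\chi$. The projection of $\nu u_n\varphi$ onto the span of $\eta^1,\dots,\eta^n$ converges weakly to $\nu\tilde u\varphi$, and the It\^o integral is weakly continuous. Hence $\tilde u$ solves \eqref{linear} on $(0,T)$. Lemma \ref{lem:L2} with $n=\infty$ shows that $u=\tilde u$ on $(0,\tau)$.
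\end{proof}

Next we show that a source on a small interval produces positivity on a larger one, with very high probability.

\begin{lemma}\label{lem:block}
There are $\delta_0,c_1>0$, depending only on $\alpha$ and $K$, with the following property. For $\delta\le\delta_0$, $s\ge0$, and $y\in\bR$, there is a continuous solution $z$ of \eqref{linear} on $(0,s+3\delta)$, with a bounded source $F_z\le1_{|x-y|\le\ell}$, such that $z$ and $F_z$ vanish for $t\le s$, satisfy \eqref{class}, and
\begin{equation}\label{block}
P\big(z\ge c_1\delta^\alpha\text{ on }[s+\delta,s+3\delta]\times[y-3\ell,y+3\ell]\big)\ge1-\exp(-c_1\delta^{-2\theta}).
\end{equation}
\end{lemma}

\begin{proof}
Write $z(s+\delta t,y+\ell x)=\delta^\alpha Z(t,x)$. In the new variables the equation is
$$
D^\alpha Z=\cL_\delta Z+F_z+\delta^\theta\nu Z\dot W,\qquad\cL_\delta\in\fL(K,K\ell).
$$
Let $a_\delta$ be the leading coefficient of $\cL_\delta$.

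\textit{(Step 1). (Barrier)} Choose a smooth $\varsigma$ with $\varsigma(x)=|x|/6$ for $|x|\ge1$ and $0\le\varsigma\le1/6$ on $[-1,1]$. Put $\psi:=\ep(t-\varsigma(x))_+^n$ with $n\ge324K+1$. For $|x|>1$ and $t\le3$, with $r:=(t-|x|/6)_+$,
$$
D^\alpha\psi=\frac{\ep\,\Gamma(n+1)}{\Gamma(n+1-\alpha)}r^{n-\alpha}\le9\ep nr^{n-2}\le\frac{\ep n(n-1)}{36K}r^{n-2}\le a_\delta\psi_{xx}.
$$
Fix $\ep=\ep(\alpha,K)$ so small that $F_z:=D^\alpha\psi-a_\delta\psi_{xx}\le1_{|x|\le1}$ for $t\le3$. For these times $\psi$ has compact support in $x$, and $\psi\ge2c_2:=\ep2^{-n}$ on $[1,3]\times[-3,3]$.

\textit{(Step 2). (Error)} We look for $Z=\psi+w$, where
$$
D^\alpha w=\cL_\delta w+(\cL_\delta\psi-a_\delta\psi_{xx})+\delta^\theta\nu(\psi+w)\dot W .
$$
The middle term is of the form allowed in Theorem \ref{thm:max}, with $\varrho\le N\ell$. Take $p:=c_3^2\delta^{-2\theta}$, where $c_3$ is a small constant and $\delta$ is so small that $p\ge p_0$ and $K\ell\le\ep_0$. Freeze $w$ in the last term and solve by Theorem \ref{thm:max}. This defines a map on the adapted elements of $L_p(\Omega;C([0,3];E_q))$ with Lipschitz constant $Nc_3\le1/2$. Its fixed point has norm at most $N(\ell+c_3)$, which is below $c_2/e$ if $c_3$ and then $\delta_0$ are small. Chebyshev's inequality gives $P(\sup|w|>c_2)\le e^{-p}$, and \eqref{block} follows.
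\end{proof}

\begin{lemma}\label{lem:strong}
In Lemma \ref{lem:weak}, suppose also that $u$ is continuous on $[0,\tau]\times\bR$ and that $F\ge u_0t^{-\alpha}/\Gamma(1-\alpha)$, where $u_0\ge0$ is continuous and $\cF_0$-measurable. Then $u>0$ on $(0,\tau]\times\bR$, almost surely on $\{u_0\not\equiv0\}$.
\end{lemma}

\begin{proof}
We know that $u\ge0$. Hence $m(t,x):=u_0(x)+\int_0^{t\wedge\tau}u(r,x)\,dr$ is nondecreasing in $t$.

\textit{(Step 1). (The past as a source)} Let $\delta\le\delta_0$, $s\ge\delta$, and $y\in\bR$. Choose a smooth nondecreasing $\chi(t)$ that equals $0$ for $t\le s-\delta$ and $1$ for $t\ge s$. By \eqref{marchaud} and mollification, $\chi u$ solves \eqref{linear} with the source
$$
\tilde F(t)=\chi(t)F(t)+\int_0^t\big(\chi(t)-\chi(r)\big)\mu(t-r)u(r)\,dr\ge0 .
$$
The kernel here is $O((t-r)^{-\alpha})$, so \eqref{class} still holds. For $s<t<\tau$ we have $\tilde F(t,x)\ge c_Tm(s-\delta,x)$ with a constant $c_T>0$. The random variable
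$$
X:=1\wedge\min_{|x-y|\le\ell}c_Tm(s-\delta,x)
$$
is $\cF_s$-measurable. With $z$ from Lemma \ref{lem:block}, the function $\chi u-Xz$ therefore solves \eqref{linear} with source $\tilde F-XF_z\ge0$. By Lemma \ref{lem:weak}, $u\ge Xz$ up to time $\tau\wedge(s+3\delta)$. Thus, outside an event of probability at most $\exp(-c_1\delta^{-2\theta})$,
\begin{equation}\label{spread}
\begin{gathered}
m(s-\delta,\cdot)>0\text{ on }[y-\ell,y+\ell]\quad\text{implies}\\
u>0\text{ on }\big([s+\delta,s+3\delta]\cap[0,\tau]\big)\times[y-3\ell,y+3\ell].
\end{gathered}
\end{equation}

\textit{(Step 2). (Spreading)} Take $\delta=2^{-k}$. By the Borel--Cantelli lemma, almost surely for all large $k$, \eqref{spread} holds for all $s\in\delta\bN\cap[0,T]$ and all $y\in\ell\bZ\cap[-k,k]$. Fix such an $\omega$ with $u_0\not\equiv0$, and fix $(t,x)\in(0,\tau]\times\bR$.

The function $m(0,\cdot)$ is positive on some interval. For large $k$, \eqref{spread} extends an interval of positivity of $m$ by at least $\ell$ on each side in time $3\delta$. It takes $O(1/\ell)$ steps to cover $[x-1,x+1]$, and the time used is $O(\delta/\ell)\to0$. Hence $m(t/2,\cdot)>0$ on $[x-1,x+1]$. One more application of \eqref{spread}, with $t\in[s+\delta,s+2\delta)$ and $|y-x|\le\ell$, gives $u(t,x)>0$.
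\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:comparison}}]
Let $\tau_m:=m\wedge\inf\{t:\|u^1(t)\|_\infty+\|u^2(t)\|_\infty\ge m\}$, so that $\tau_m<\zeta$ and $\tau_m\uparrow\zeta$. Put $u:=u^2-u^1$ and $u_0:=u^2_0-u^1_0$. On $\{0<t\le\tau_m,\ u\ne0\}$, define
$$
b:=\frac{B(u^2)-B(u^1)}u,\qquad c:=\frac{f^2(u^2)-f^2(u^1)}u,\qquad\nu:=\frac{\sigma(u^2)-\sigma(u^1)}u,
$$
and let these functions be zero elsewhere. They are bounded and predictable. On $(0,\tau_m)$, the bounded function $u$ solves \eqref{linear} with
$$
F=f^2(u^1)-f^1(u^1)+u_0t^{-\alpha}/\Gamma(1-\alpha).
$$
We apply Lemmas \ref{lem:weak} and \ref{lem:strong} and let $m\to\infty$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:tails} (i)}]
The solution satisfies \eqref{linear} and \eqref{class} with $\cL=\partial_x^2$, $\nu=\lambda$, and $F=t^{-\alpha}/\Gamma(1-\alpha)$. It is positive by Lemma \ref{lem:strong}. By Lemma \ref{lem:pam} (ii), we may take $(t,x)=(1,0)$. Note that $2\theta/\alpha=3/2-1/\alpha$.

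\textit{(Step 1). (Upper bound)} Take $z$ from Lemma \ref{lem:block} with $s=1-\delta$ and $y=0$. Since $F\ge1/\Gamma(1-\alpha)$ for $t\le1$, Lemma \ref{lem:weak} gives $u(1,0)\ge z(1,0)/\Gamma(1-\alpha)$. Now use \eqref{block} with $c_1\delta^\alpha=\Gamma(1-\alpha)\ep$.

\textit{(Step 2). (Lower bound)} Let $Q_k:=\{|t-1|<2^{-k},\ |x|<2^{-k\alpha/2}\}$. Choose $\chi_0\in C_c^\infty(Q_0)$ with $0\le\chi_0\le1$ and $\chi_0(1,0)=1$. Let $\chi_k$ be its rescaled copy supported in $Q_k$, so that $|\cA\chi_k|\le N2^{k\alpha}$. Given $n\in\bN$, set $m_0:=1$ and $m_k:=2^{-k\alpha-\theta(n-k)/2}$ for $1\le k\le n$. Define
$$
\psi:=\frac1Z\Big(m_n+\sum_{k=0}^nm_k(1-\chi_k)\Big),\qquad Z:=m_n+\sum_{k=0}^nm_k\in[1,N].
$$
Then $\psi-1\in C_c^\infty(Q_0)$ and $|\cA(\psi-1)|\le N$, with $N$ independent of $n$. Also, $\psi\ge m_k/N$ off $Q_k$ and $\psi\ge m_n/N$ everywhere.

The function $h:=1_{t\le1}\cA(\psi-1)/\psi$ vanishes off $Q_0$ and satisfies $u^h(1,0)=\psi(1,0)\le2^{-n\alpha}$. Furthermore,
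$$
\iint h^2\le N\sum_{k=1}^n|Q_{k-1}|m_k^{-2}\le N\sum_{k=1}^n2^{2\theta k+\theta(n-k)}\le N2^{2\theta n}.
$$
Let $n$ be the least integer with $2^{-n\alpha}\le\ep/2$, and write $\cE:=\cE(h/\lambda)$. Since $u\ge0$, Lemma \ref{lem:pam} (iii) gives $\bE[\cE1_{u(1,0)\ge\ep}]\le1/2$. Hence
$$
\frac14\le\big(\bE[\cE1_{u(1,0)<\ep}]\big)^2\le\exp\Big(\lambda^{-2}\iint h^2\Big)P\big(u(1,0)<\ep\big),
$$
and the lower bound follows.
\end{proof}

\section{Proof of Theorems \ref{thm:negative}, \ref{thm:tails} (ii), and \ref{thm:moment}}\label{sec:notone}

In this section $\beta\ne1$. All three results come from one property of the Green function: after a source has been switched off, its potential can exceed all of its earlier values.

\begin{lemma}\label{lem:overshoot}
There exist $\eta>0$, $t_*\in(1,2)$, and a function $g_*$ with compact support in $(0,1]\times\bR^d$, such that $g_*$ and $\nabla_xg_*$ are bounded and
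$$
0\le G\star g_*\le1-2\eta\ \text{ on }[0,1]\times\bR^d,\qquad G\star g_*(t_*,0)\ge1+2\eta .
$$
\end{lemma}

\begin{proof}
Let $\varphi\in C_c^\infty((0,\infty)\times\bR^d)$ satisfy $0\le\varphi\le1$ for $t\le1$, and put $g:=1_{t\le1}\cA\varphi$. Since $\cA$ is local in $x$, the function $g$ has the required support and regularity. We have $G\star g=\varphi$ for $t\le1$. Writing $G\star g=\varphi-G\star(1_{t>1}\cA\varphi)$ and using Lemma \ref{lem:kernel} (i), we find
\begin{equation}\label{release}
G\star g(1+s,0)=\varphi(1+s,0)-\frac{s^\kappa}{\Gamma(\kappa+1)}\big(\cA\varphi(1,0)+o(1)\big),\qquad s\downarrow0 .
\end{equation}
It suffices to make this larger than $1$ for some $s\in(0,1)$. We then obtain $g_*$ by multiplying $g$ by a constant slightly below $1$.

\textit{(Case 1.)} $\kappa>1$. Choose $\varphi$ with $\varphi(t,0)=t$ near $t=1$. Then \eqref{release} equals $1+s+O(s^\kappa)$.

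\textit{(Case 2.)} $\kappa\le1$. Now $\beta\in(0,2)\setminus\{1\}$. Take a nonzero $\chi\in C_c^\infty(0,1/2)$ with values in $[0,1]$. Then
$$
D^{1-\beta}\chi(1)=\frac1{\Gamma(\beta-1)}\int_0^{1/2}(1-s)^{\beta-2}\chi(s)\,ds\ne0 .
$$
Take $\varphi_0\in C_c^\infty((1/2,\infty)\times\bR^d)$ and $\rho\in C_c^\infty(\bR^d)$ with values in $[0,1]$, equal to $1$ near $(1,0)$ and near $0$, respectively. Set
$$
\varphi:=\varphi_0+\chi(t)\rho(x)\frac{1\pm\cos(nx^1)}2 .
$$
Then $0\le\varphi\le1$, and $\varphi=1$ near $(1,0)$. As $n\to\infty$,
$$
\cA\varphi(1,0)=\pm\frac{n^2}2D^{1-\beta}\chi(1)+O(1).
$$
For one choice of sign and large $n$ this is negative, and \eqref{release} exceeds $1$ for small $s$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:negative}}]
After an affine change of $x$, we may assume $x_0=0$ and $\bar a=I$. Increase $q$ so that Theorem \ref{thm:max} applies. Set $A:=u_0(0)$, $\psi:=G\star g_*$, and $\eta':=\min(\eta A,r_0-A)/3$. A subscript $\delta$ denotes evaluation at $(\delta t,\ell x)$. Define
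$$
w:=u_\delta-(u_0)_\delta+A\psi,\qquad\tau:=t_*\wedge\inf\{t<\zeta/\delta:\|w(t)\|_{E_q}\ge\eta'\}.
$$
By Definition \ref{def:sol}, $\tau<\zeta/\delta$. For $t\le\tau$ we have $\|u_\delta\|_\infty\le N$ and $\|u_\delta\|_q\le N\ell^{-d/q}$.

Let $\delta$ be small. At points of the support of $g_*$ with $t\le\tau$, Lemma \ref{lem:overshoot} gives $u_\delta\in[\eta A,r_0-\eta']$. Hence the predictable field
$$
k:=-A\delta^{-\theta}1_{t\le\tau}\,g_*/\sigma_\delta(u_\delta),
$$
taken to be zero where the numerator vanishes, is bounded and has bounded support. By Girsanov's theorem, subtracting $k$ from the rescaled noise gives a white noise $\dot{\tilde W}$ under a probability $\tilde P$ equivalent to $P$. Since $D^\alpha\psi=\Delta\psi+D^{\beta-1}g_*$, on $(0,\tau)$ we have
$$
D^\alpha w=(a_\delta^{ij}w_{x^j})_{x^i}+R^0+R^i_{x^i}+D^{\beta-1}\big(\delta^\theta\sigma_\delta(u_\delta)\dot{\tilde W}\big),
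$$
where $R^0=\ell^2f_\delta(u_\delta)$ and
$$
(R^1,\dots,R^d)=a_\delta\nabla(u_0)_\delta+A(I-a_\delta)\nabla\psi+\ell B_\delta(u_\delta).
$$
We set these data to zero after $\tau$.

The set $\{\nabla\psi(t):t\le2\}$ is compact in $L_q$. The matrices $a_\delta$ are bounded and tend to $I$ locally uniformly, uniformly in $\omega$. Therefore, in the notation of Theorem \ref{thm:max},
$$
\varrho\le N\ell^{1-d/q}+o(1),\qquad[g]_{p_0}\le N\delta^\theta\ell^{-d/q}.
$$
Both tend to zero with $\delta$, and $|\nabla a_\delta|\le N\ell$. Thus, for small $\delta$, the event $\{\sup_{t\le\tau}\|w(t)\|_{E_q}<\eta'\}$ has $\tilde P$-probability at least $1/2$, and so it has positive $P$-probability. On this event $\tau=t_*$, $\zeta>\delta t_*$, and
$$
u(\delta t_*,0)\le A-A(1+2\eta)+\eta'<0 .\qedhere
$$
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:tails} (ii)}]
The upper bound follows from Lemma \ref{lem:pam} (i) and Chebyshev's inequality, with $p$ a small multiple of $(\log R)^{2\theta}$. For the lower bound we build a high peak and then reverse its sign.

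Let $M\ge1$, $\Psi:=1+G\star(1_{t\le M}g^0)$, and $A:=\Psi(M,0)\ge4c_0e^M$. By Lemma \ref{lem:kernel} (iii), we can fix $\delta\le1$, independent of $M$, such that
$$
|\Psi(M+\delta s,\ell y)-A|\le\eta A\quad\text{for }(s,y)\in\operatorname{supp}g_*\cup\{(t_*,0)\}.
$$
Put $g:=1_{t\le M}g^0-Ag_*^{[\delta]}(\cdot-M,\cdot)$, $\psi:=1+G\star g$, and $T:=M+\delta t_*$. We have $\psi\ge4c_0e^t$ on the support of the first part of $g$. By \eqref{scaling} and Lemma \ref{lem:overshoot}, $\psi\ge\eta A$ on the support of the second part, and $\psi(T,0)\le-\eta A$. Thus $h:=g/\psi$ is bounded independently of $M$, and
$$
\iint h^2\le NM,\qquad u^h(T,0)\le-4c_0\eta e^M .
$$

Choose $M$ by $4c_0\eta e^M=2R$. Let $X$ be the value at $(T,0)$ of the solution with coupling constant $\lambda':=\lambda(t/T)^\theta$. By Lemma \ref{lem:pam} (ii), $X$ has the law of $u(t,x)$. With $\cE:=\cE(h/\lambda')$, Lemma \ref{lem:pam} (iii) and H\"older's inequality give
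$$
-2R\ge\bE[X\cE]\ge-R-\|X\|_{L_4(\Omega)}\|\cE\|_{L_4(\Omega)}P(X<-R)^{1/2}.
$$
The norm of $X$ does not depend on $R$, and
$$
\log\|\cE\|_{L_4(\Omega)}=\frac3{2\lambda'^2}\iint h^2\le NM^{1+2\theta}.
$$
This proves the bound for the negative tail. For the positive tail, omit the second part of $g$, take $T=M$, and argue in the same way.
\end{proof}

We turn to the first moment. In the proof of Theorem \ref{thm:moment}, we multiply the probability by factors $1+\ep\Theta(W(h)/\lambda)$ with $\Theta\le0$. If $u$ were nonnegative, this could only decrease its mean. The next lemma provides factors that increase it.

\begin{lemma}\label{lem:cell}
There exist $N_0\ge1$ and a real-valued trigonometric polynomial $\Theta(y)=\sum_kA_ke^{i\xi_ky}$, with $\xi_k\in\bR$, $-1\le\Theta\le0$, and $\Theta(0)=0$, such that the following holds. For each large $n$, there are $\delta_n>0$ and a bounded real function $h_n$ vanishing off $C_n:=(0,\delta_n]\times[0,1/n)^d$, for which $\delta_n^\kappa n^d\to0$ and the operator
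$$
\cV_n:=\delta_n^\kappa\sum_kA_kV_{i\xi_kh_n}\quad\text{on }L_\infty(C_n)
$$
satisfies $\|\cV_n\|\le N_0$ and $v_n:=\fint_{C_n}\cV_n1\ge1/N_0$.
\end{lemma}

Since $\Theta$ is real, $\cV_n$ maps real functions to real functions.

\begin{proof}
\textit{(Case 1.)} $\kappa\le1$. Choose a small box $C'\subset\{t>1\}$ around $(t_*,0)$ on which $G\star g_*\ge1+\eta$. For $M>0$, put
$$
g:=-g_*-M1_{C'},\qquad\psi:=1+G\star g,\qquad h:=g/\psi .
$$
For $t\le1$, the function $\psi$ is at least $2\eta$ and does not depend on $M$. On $C'$ we have $\psi\le-\eta$, because $G\ge0$. Hence $h$ is bounded and $u^h=\psi$. The entire function $\Phi(z):=\iint V_{zh}1$ is real on $\bR$, vanishes at $0$, and satisfies
$$
\Phi(1)-\Phi'(0)=\iint g\Big(1-\frac1\psi\Big)\le N-M|C'| .
$$
Fix $M$ so large that $\Phi(1)<\Phi'(0)$.

We claim that there are finitely many $y_k\in\bR$ and $d_k\in\mathbb C$ with
\begin{equation}\label{notcpd}
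\sum_kd_k=0,\qquad\sum_{k,l}d_k\bar d_l\,\Phi\big(i(y_k-y_l)\big)<0 .
\end{equation}
Otherwise $y\mapsto\Phi(iy)$ is conditionally positive definite. By Schoenberg's theorem \cite[Chapter 4]{SSV}, $e^{\Phi(iy)}$ is then positive definite. By Bochner's theorem, it is the characteristic function of a real random variable $X$. When a characteristic function extends to an entire function, all exponential moments are finite and are given by the extension \cite[Chapter 7]{Lu}. Thus $\bE e^X=e^{\Phi(1)}$ and $\bE X=\Phi'(0)$, which contradicts Jensen's inequality.

Normalize so that $\sum|d_k|=1$, and set $\Theta(y):=-|\sum_kd_ke^{iy_ky}|^2$. By \eqref{notcpd}, $\Theta(0)=0$ and $\iint\sum_kA_kV_{i\xi_kh}1>0$. By \eqref{scaling}, the operator $\delta^\kappa V_{h^{[\delta]}}$ is $V_h$ written in rescaled variables, and the same holds for $i\xi_kh$. After rescaling and translating $h$, we may therefore assume that it vanishes off $(0,1]\times Q$.

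Take $\delta_n:=n^{-2/\alpha}$ and $h_n:=h^{[\delta_n]}$. Then $\|\cV_n\|$ and $v_n>0$ do not depend on $n$. Finally, $\theta>0$ and $\kappa\le1$ imply $\alpha d/2<2\kappa-1\le\kappa$. Hence $\delta_n^\kappa n^d\to0$.

\textit{(Case 2.)} $\kappa>1$. For $h_0:=1_{(0,r)}-1_{(1-r,1)}$ with small $r$,
$$
\int_0^1h_0I^\kappa h_0\,dt=\frac1{2\Gamma(\kappa)}\iint|t-s|^{\kappa-1}h_0(t)h_0(s)\,dsdt=-\frac{r^2+o(r^2)}{\Gamma(\kappa)}<0 .
$$
Fix such an $r$. Take $\Theta(y):=(\cos y-1)/2$, $\delta_n:=e^{-n}$, and
$$
h_n:=\ep\delta_n^{-\kappa}h_0(t/\delta_n)1_{[0,1/n)^d}(x),\qquad0<\ep<1/2 .
$$
The operator $U\mapsto G\star(h_nU)$ has norm at most $\ep$ on $L_\infty(C_n)$. The Neumann series gives $\|\cV_n\|\le1$ and
$$
\cV_n1=-\tfrac12\delta_n^\kappa h_n\,(G\star h_n)+O(\ep^4),
$$
uniformly in $n$. Since $n\delta_n^{\alpha/2}\to0$, Lemma \ref{lem:kernel} (i) shows that $G\star h_n(\delta_nt,x/n)\to\ep I^\kappa h_0(t)$ boundedly for $x\in(0,1)^d$. Hence
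$$
\liminf_{n\to\infty}v_n\ge-\frac{\ep^2}2\int_0^1h_0I^\kappa h_0\,dt-N\ep^4,
$$
which is positive for small $\ep$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:moment}}]
The upper bound follows from Lemma \ref{lem:pam} (i). By Lemma \ref{lem:pam} (ii), it remains to find one $\lambda$ for which $\bE|u(t,0)|\ge e^{t/2}/N$ for all $t$. We use Lemma \ref{lem:cell}, choosing first $n$ large and then $\lambda$ large. Write $\delta:=\delta_n$.

\textit{(Step 1). (Test variables)} Partition $(0,\infty)\times Q$ into translates $C_{jm}$ of $C_n$, with $j\ge0$ and $1\le m\le n^d$. The cell $C_{jm}$ has corner $z_{jm}=(j\delta,x_m)$, and $h_{jm}$ is the corresponding translate of $h_n$. Given nonrandom $\ep_{jm}\ge0$ with $\sum_m\ep_{jm}\le1/2$, set
$$
S_j:=1+\sum_m\ep_{jm}\Theta\big(W(h_{jm})/\lambda\big)\in[\tfrac12,1],\qquad U_j:=\bE\Big[u\prod_{l<j}\frac{S_l}{\bE S_l}\Big].
$$
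We have $e^{i\xi_kW(h_{jm})/\lambda}=\rho_k\cE(i\xi_kh_{jm}/\lambda)$, where $\rho_k:=\exp(-\frac{\xi_k^2}{2\lambda^2}\iint h_n^2)$. We claim that $U_{j+1}=U_j+G\star g_j$, where $g_j$ vanishes off $\bigcup_mC_{jm}$ and
\begin{equation}\label{recursion}
g_j=\frac{\ep_{jm}}{\bE S_j}\sum_kA_k\rho_kV_{i\xi_kh_{jm}}U_j\quad\text{on }C_{jm}.
\end{equation}

Indeed, if $h$ vanishes for $t>j\delta$ and $h'$ vanishes for $t\le j\delta$, then
$$
\cE(h/\lambda)\cE(h'/\lambda)=\cE((h+h')/\lambda),\qquad u^{h+h'}=u^h+G\star V_{h'}u^h .
$$
The product over $l<j$ is a finite linear combination of such $\cE(h/\lambda)$. The variable $S_j/\bE S_j$ is a linear combination of such $\cE(h'/\lambda)$, with coefficients summing to $1$. The claim follows from Lemma \ref{lem:pam} (iii) and the linearity of $V_{h'}$.

\textit{(Step 2). (Choice of the weights)} We choose $\ep_{jm}$ inductively so that $g_j$ imitates the function $g^0$ of Lemma \ref{lem:kernel} (iv). More precisely, we require that for all $m$,
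\begin{equation}\label{induction}
|g_j|\le(N_0^2+1)e^t,\qquad\Big|\fint_{C_{jm}}(g_j-g^0)\Big|\le c_0e^{j\delta}.
\end{equation}
Suppose this holds for all indices below $j$. In what follows, $o(1)$ tends to zero as $n\to\infty$, uniformly in $j$, $m$, and $\lambda$.

Let $\Xi:=\sum_{l<j}g_l-1_{t\le j\delta}g^0$, and let $\bar\Xi$ be obtained by averaging $\Xi$ over each cell. Then $|\bar\Xi|\le c_0e^t$, so $|G\star\bar\Xi|\le c_0e^t$. At $z=(t,x)$,
$$
G\star(\Xi-\bar\Xi)(z)=\sum_{l,m}\int_{C_{lm}}\fint_{C_{lm}}\big(G(z-z')-G(z-z'')\big)\,dz''\;\Xi(z')\,dz' .
$$
Since $|\Xi|\le(N_0^2+2)e^t$, this is bounded in absolute value by
$$
Ne^t\sup_{y\in C_n-C_n}\big\|e^{-s}\big(G-G(\cdot+y)\big)\big\|_{L_1(\bR^{1+d})}=o(1)e^t .
$$
Now $U_j=1+G\star(1_{t\le j\delta}g^0)+G\star\Xi$. For large $n$, Lemma \ref{lem:kernel} (iii) and (iv) therefore give
\begin{equation}\label{flat}
U_j(z_{jm})\ge2c_0e^{j\delta},\qquad\frac{U_j}{U_j(z_{jm})}=1+o(1)\quad\text{on }\bar C_{jm}.
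\end{equation}
Define
$$
\ep_{jm}:=\frac{\delta^\kappa e^{j\delta}}{v_nU_j(z_{jm})}.
$$
Then $\sum_m\ep_{jm}\le N_0\delta^\kappa n^d/(2c_0)\le1/2$ for large $n$.

For fixed $n$, we have $\rho_k\to1$ as $\lambda\to\infty$. Consequently $|\bE S_j-1|\le|\sum_kA_k\rho_k|\to|\Theta(0)|=0$. By \eqref{recursion}, \eqref{flat}, and Lemma \ref{lem:cell}, we can fix $n$ and then $\lambda$, independently of $j$, so that
$$
\big|e^{-j\delta}g_j-v_n^{-1}(\cV_n1)(\cdot-z_{jm})\big|\le c_0/2\quad\text{on }C_{jm},
$$
and also $e^\delta-1\le c_0/2$ and $\bE S_j\ge e^{-\delta/2}$. The function $v_n^{-1}\cV_n1$ is bounded by $N_0^2$ and has average $1$. Thus \eqref{induction} holds for $j$, and the induction is complete.

\textit{(Step 3). (Conclusion)} Let $t\in[j\delta,(j+1)\delta]$. Since $0\le S_l\le1$, \eqref{flat} yields
$$
\bE|u(t,0)|\ge\bE\Big[u(t,0)\prod_{l<j}S_l\Big]=U_j(t,0)\prod_{l<j}\bE S_l\ge c_0e^{j\delta/2}.\qedhere
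$$
\end{proof}

\section{Proof of Theorem \ref{thm:max}}\label{sec:max}

We treat the noise through the Laplacian and handle the random coefficients path by path. Fix $\gamma$ with $d/q<\gamma<\min(1/2,2\theta/\alpha)$.

\begin{lemma}\label{lem:conv}
There are $p_0$ and $N$ such that, for $p\ge p_0$, a version of $v:=G\star(g\dot W)$ satisfies
$$
\|v\|_{L_p(\Omega;C([0,3];H_q^\gamma))}\le N\sqrt p\,[g]_p .
$$
\end{lemma}

\begin{proof}
The Burkholder--Davis--Gundy inequality in the $2$-smooth space $L_q$ holds with constant $N(q)\sqrt p$ for $p\ge2$ (Seidler \cite{Se}). For a predictable kernel $\Phi(s,x,y)$, it bounds the $L_p(\Omega;L_q)$-norm of $\iint\Phi(s,\cdot,y)\,W(ds,dy)$ by
$$
N\sqrt p\,\Big\|\Big(\int\big\|\,\|\Phi(s,x,\cdot)\|_2\big\|_{L_q(dx)}^2\,ds\Big)^{1/2}\Big\|_{L_p(\Omega)}.
$$
Let $\Phi=k(t-s,x-y)e^{-s}g(s,y)1_{s\le3}$ with $k$ nonrandom. By Young's and Minkowski's inequalities, the bound is at most $N\sqrt p\,\|k\|_{L_2}[g]_p$. We apply this to the time increments of the kernel in Lemma \ref{lem:kernel} (ii), with a small $\gamma'>0$, and obtain
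$$
\|e^{-t}v(t)-e^{-s}v(s)\|_{L_p(\Omega;H_q^\gamma)}\le N\sqrt p\,[g]_p|t-s|^{\gamma'}.
$$
Since $v(0)=0$, dyadic chaining gives the claim with the additional factor $N\sum_n2^{n/p-n\gamma'}$. This factor is bounded for $p\ge p_0:=2/\gamma'$.
\end{proof}

Let $y_j$, $j\ge0$, denote the Littlewood--Paley blocks of $y$ in $x$, so that $y_j$ has frequencies of order $2^j$ for $j\ge1$. Fix $T\le3$ and write $|y|$ for the norm of $L_\infty(0,T;L_q)$. For $s>-2$, let $X^s$ be the Banach space of all $y\in L_\infty(0,T;H_q^{-2})$ with
$$
\|y\|_{X^s}:=\sup_j2^{js}|y_j|<\infty .
$$
The next lemma is deterministic. Related estimates for coefficients that are only measurable in time are due to Dong and Kim \cite{DK} and, by frequency localization, to Choi and Ryu \cite{CR}.

\begin{lemma}\label{lem:schauder}
There is $\ep_0>0$ such that every nonrandom $\cL\in\fL(K,\ep_0)$ is bounded from $X^\gamma$ to $X^{\gamma-2}$ and has the following property. For $F\in X^{\gamma-2}$, the equation $D^\alpha y=\cL y+F$ has a unique solution in $L_\infty(0,T;L_q)$. It satisfies $y(0)=0$ and
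$$
\|y\|_{C([0,T];E_q)}\le N\|y\|_{X^\gamma}\le N\|F\|_{X^{\gamma-2}} .
$$
All constants depend only on $\alpha,\gamma,d,q,K$.
\end{lemma}

\begin{proof}
\textit{(Step 1). (Two inequalities)} For $\Lambda\ge0$, let $e_\Lambda:=\int_0^\infty e^{-\Lambda r}\pi_r\,dr\ge0$. Its Laplace transform is $(z^\alpha+\Lambda)^{-1}$, so $\int_0^3e_\Lambda\,dt\le e^3/(1+\Lambda)$. If $y=I^\alpha h$ with $|h|<\infty$, then
\begin{equation}\label{convex}
\|y\|_q^q\le e_\Lambda*\big(q(h,y^{q-1})+\Lambda\|y\|_q^q\big),
\end{equation}
where $*$ is convolution in time. Indeed, suppose that $h$ is smooth in time and vanishes near $t=0$. Then \eqref{marchaud} and convexity give $D^\alpha\|y\|_q^q\le q(h,y^{q-1})$, as in \cite{DK,Han}. We add $\Lambda\|y\|_q^q$ and convolve with $e_\Lambda$. A general $h$ is approximated boundedly and almost everywhere by such functions.

Next, for $j\ge1$ write $y_j=\operatorname{div}Y$ with $Y:=\nabla\Delta^{-1}y_j$, so that $\|Y\|_q\le N2^{-j}\|y_j\|_q$. Integration by parts and H\"older's inequality give the well-known bound (see \cite[Chapter 2]{BCD})
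\begin{equation}\label{bernstein}
\|y_j\|_q^q=-(q-1)\int y_j^{q-2}\,Y\cdot\nabla y_j\le N2^{-j}\|y_j\|_q^{q/2}\Big(\int y_j^{q-2}|\nabla y_j|^2\Big)^{1/2}.
\end{equation}

\textit{(Step 2). (A priori estimate)} Let $r_j:=(\cL y)_j-\operatorname{div}(a\nabla y_j)$, and let $\phi_j$ be the kernel of the $j$th block. Write $\cL y=(a^{ik}y)_{x^ix^k}+((b^i-a^{ik}_{x^k})y)_{x^i}+cy$. The leading part of $r_j$ is
$$
\int(\phi_j)_{x^ix^k}(x-x')\big(a^{ik}(x')-a^{ik}(x)\big)y(x')\,dx' .
$$
Each remaining part contains at most one derivative of $\phi_j$ and one of the factors $a_x,b,c$. Hence $|r_j|\le N\ep_02^j|y|$. In particular, $\cL$ maps $X^\gamma$ boundedly into $X^{\gamma-2}$.

Let $y$ be a solution with $|y|<\infty$. Then $y_j=I^\alpha(\operatorname{div}(a\nabla y_j)+r_j+F_j)$. By ellipticity and \eqref{bernstein},
$$
q\big(\operatorname{div}(a\nabla y_j),y_j^{q-1}\big)\le-\Lambda_j\|y_j\|_q^q,
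$$
where $\Lambda_0=0$ and $\Lambda_j=4^j/N$ for $j\ge1$. Inequality \eqref{convex} with $\Lambda=\Lambda_j$ gives
\begin{equation}\label{blocks}
|y_j|\le N4^{-j}\big(|r_j|+|F_j|\big).
\end{equation}
Thus $\|y\|_{X^\gamma}\le N\ep_0|y|+N\|F\|_{X^{\gamma-2}}<\infty$. Since $|y|\le N\|y\|_{X^\gamma}$, a small $\ep_0$ gives the $X^\gamma$ estimate and uniqueness.

Each $y_j$ is continuous in time and vanishes at $t=0$. Also, $\|y_j\|_\infty\le N2^{jd/q}\|y_j\|_q$. Because $\gamma>d/q$, the series $\sum y_j$ converges in $C([0,T];E_q)$.

\textit{(Step 3). (Existence)} For $\cL=\Delta$, take $y:=G_1\star F$, where $G_1$ is the kernel from the proof of Lemma \ref{lem:kernel}. This kernel is integrable on $(0,T)\times\bR^d$. The blocks $y_j=G_1\star F_j$ satisfy \eqref{blocks} with $r_j=0$, so $y\in X^\gamma$. For general $\cL$, we use Step 2 and the method of continuity along $s\cL+(1-s)\Delta$.
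\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:max}}]
Let $v$ be as in Lemma \ref{lem:conv}. A process $w$ solves the equation if and only if $y:=w-v$ almost surely solves
$$
D^\alpha y=\cL y+F,\qquad F:=R^0+R^i_{x^i}+(\cL-\Delta)v .
$$
We have $\|F\|_{X^{\gamma-2}}\le N\varrho+N\sup_{t\le3}\|v(t)\|_{H_q^\gamma}$, and $H_q^\gamma$ embeds in $E_q$. Lemmas \ref{lem:conv} and \ref{lem:schauder} give existence and the estimate. Lemma \ref{lem:schauder} with $T=\tau(\omega)$ gives uniqueness. The method of continuity obtains $y|_{[0,t]}$ by successive approximations that use only the data on $[0,t]$. Hence $w$ is adapted.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} A.~Alfonsi, \emph{Nonnegativity preserving convolution kernels. Application to stochastic Volterra equations in closed convex domains and their approximation}, arXiv:2302.07758.

\bibitem{BCD} H.~Bahouri, J.-Y.~Chemin, and R.~Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.

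\bibitem{CF} O.~Ca\~nadas and M.~Friesen, \emph{Comparison principles for stochastic Volterra equations}, arXiv:2403.15801.

\bibitem{C} L.~Chen, \emph{Nonlinear stochastic time-fractional diffusion equations on $\bR$: moments, H\"older regularity and intermittency}, Trans. Amer. Math. Soc. 369 (2017); arXiv:1410.1911.

\bibitem{CGS} L.~Chen, Y.~Guo, and J.~Song, \emph{Moments and asymptotics for a class of SPDEs with space-time white noise}, arXiv:2206.10069.

\bibitem{CHN} L.~Chen, Y.~Hu, and D.~Nualart, \emph{Nonlinear stochastic time-fractional slow and fast diffusion equations on $\bR^d$}, Stochastic Process. Appl. 129 (2019); arXiv:1509.07763.

\bibitem{CH} L.~Chen and J.~Huang, \emph{Comparison principle for stochastic heat equation on $\bR^d$}, Ann. Probab. 47 (2019), 989--1035.

\bibitem{CK} L.~Chen and K.~Kim, \emph{On comparison principle and strict positivity of solutions to the nonlinear stochastic fractional heat equations}, Ann. Inst. H. Poincar\'e Probab. Statist. 53 (2017), 358--388.

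\bibitem{CKK} Z.-Q.~Chen, K.-H.~Kim, and P.~Kim, \emph{Fractional time stochastic partial differential equations}, Stochastic Process. Appl. 125 (2015), 1470--1499.

\bibitem{CR} J.-H.~Choi and J.~Ryu, \emph{A frequency localized maximum principle and its applications to time fractional equations with rough coefficients}, arXiv:2610.24476.

\bibitem{CG} I.~Corwin and P.~Ghosal, \emph{Lower tail of the KPZ equation}, Duke Math. J. 169 (2020), 1329--1395.

\bibitem{DK} H.~Dong and D.~Kim, \emph{$L_p$-estimates for time fractional parabolic equations with coefficients measurable in time}, Adv. Math. 345 (2019), 289--345.

\bibitem{FSY} L.~W.-T.~Fan, Z.~Sun, and J.~Yang, \emph{Comparison principles for stochastic reaction-diffusion equations on metric measure spaces}, arXiv:2610.07790.

\bibitem{Han} B.-S.~Han, \emph{$L_p$-solvability and H\"older regularity for stochastic time fractional Burgers' equations driven by multiplicative space-time white noise}, arXiv preprint, January 2023.

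\bibitem{HLW} B.~I.~Henry, T.~A.~M.~Langlands, and S.~L.~Wearne, \emph{Anomalous diffusion with linear reaction dynamics: from continuous time random walks to fractional reaction-diffusion equations}, Phys. Rev. E 74 (2006), 031116.

\bibitem{KKL} I.~Kim, K.-H.~Kim, and S.~Lim, \emph{A Sobolev space theory for stochastic partial differential equations with time-fractional derivatives}, Ann. Probab. 47 (2019), 2087--2139.

\bibitem{Kr} N.~V.~Krylov, \emph{Maximum principle for SPDEs and its applications}, in Stochastic Differential Equations: Theory and Applications, World Scientific, 2007, 311--338.

\bibitem{LY} Y.~Luchko and M.~Yamamoto, \emph{On the maximum principle for a time-fractional diffusion equation}, arXiv:1702.07591.

\bibitem{Lu} E.~Lukacs, \emph{Characteristic Functions}, 2nd ed., Griffin, 1970.

\bibitem{MN} J.~B.~Mijena and E.~Nane, \emph{Space-time fractional stochastic partial differential equations}, Stochastic Process. Appl. 125 (2015); arXiv:1409.7366.

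\bibitem{Mu} C.~Mueller, \emph{On the support of solutions to the heat equation with noise}, Stochastics Stochastics Rep. 37 (1991), 225--245.

\bibitem{MuN} C.~Mueller and D.~Nualart, \emph{Regularity of the density for the stochastic heat equation}, Electron. J. Probab. 13 (2008), 2248--2258.

\bibitem{SSV} R.~L.~Schilling, R.~Song, and Z.~Vondra\v{c}ek, \emph{Bernstein Functions}, 2nd ed., De Gruyter, 2012.

\bibitem{Se} J.~Seidler, \emph{Exponential estimates for stochastic convolutions in 2-smooth Banach spaces}, Electron. J. Probab. 15 (2010), 1556--1573.

\bibitem{Sh} T.~Shiga, \emph{Two contrasting properties of solutions for one-dimensional stochastic partial differential equations}, Canad. J. Math. 46 (1994), 415--437.

\end{thebibliography}

\end{document}
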